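# Primal-dual splitting over message-passing architectures: optimal accuracy on every asynchronous schedule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study structured convex minimization by agents that wake up at arbitrary times and exchange messages subject to arbitrary delays and losses. To each such schedule we attach a weighted logical clock $\Theta$, and we show that it determines the attainable primal-dual gap. A fully split algorithm, which knows nothing about the schedule and needs no strong convexity, reaches a gap $\varepsilon$ as soon as $\Theta$ is of order $R^2/\varepsilon$, where $R$ bounds the norm of a solution. Before that moment no deterministic algorithm can do so, even one designed for the schedule at hand. The two statements differ by a rescaling of the coupling constants, at most proportional to the number of coupling terms in which one variable takes part. The factor is an absolute constant on every network when global Lipschitz constants are used, and on networks of bounded degree when each link has its own constant. In particular, we obtain accelerated primal-dual rates under partial asynchrony, with parameters that do not depend on the delays.

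## 1 Introduction

The subject of this paper is the problem

$$
\operatorname*{minimize}_{x=(x_1,\dots,x_m)}\quad f(x)+\sum_{i=1}^m\big(g_i(x_i)+h_i(L_ix)\big). \tag{1}
$$

Here $f$ is convex with Lipschitz gradient, the $L_i$ are linear, and $g_i,h_i$ are proper closed convex functions that belong to agent $i$ and are accessed through proximal maps. There is no shared memory and no coordinator. An agent computes from whatever messages have reached it, so different agents see different outdated versions of the variables.

Latafat and Patrinos [13] analyzed primal-dual methods for (1) in this model, with delays bounded by $B$. Their results require strongly convex $g_i$, and also smooth $h_i$ when the linear maps couple the agents. The stepsizes are of order $1/B^2$, and the agents update either at every tick or at random. They left open the partially asynchronous protocol of Bertsekas and Tsitsiklis [2], in which each agent is only known to update once in every $B$ ticks.

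Convergence alone can always be forced by running a synchronous method under a synchronizer [1], which makes every agent wait for its slowest neighbor. The purpose of asynchrony is to do better than this. We therefore ask how much accuracy a given pattern of activations and delays permits, and whether one algorithm can deliver that accuracy without knowing the pattern.

**Asynchronous algorithms.** Projective splitting [7] tolerates bounded delays without strong convexity, but each iteration has a coordination step involving all blocks. ARock [19] relies on random activations that are independent of the delays. Unbounded delays are handled in [11] under diagonal dominance, and in [22] for decentralized gradient methods, whose fixed points are approximate solutions. For consensus problems with random activations, Even, Hendrikx and Massoulié [9] obtain rates governed by local delays instead of the largest one. The algorithm closest to ours is the multi-timescale method of Zhang and Jaillet [23], in which dual blocks are updated at different prescribed rates on a common iteration counter. Sliding methods [12, 17] also evaluate different terms at different frequencies, in an order chosen by the algorithm.

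**Lower bounds.** For synchronous saddle-point methods, lower bounds are given in [18] for oracle calls and in [14] for communication rounds. Censor and Shehu [3] determine the optimal rate for variational inequalities with a single fixed delay. Woodworth et al. [21] treat arbitrary dependency graphs of calls to a common oracle, and Tyurin [20] treats stochastic gradient workers with arbitrary time-varying speeds. To our knowledge, matching bounds for (1) on each individual message-passing schedule were not known.

### 1.1 A motivating example

Suppose that a dual variable is coupled to two primal variables. The first coupling has norm $1$ and delay $1$. The second has norm $1/B$ and delay $B$. A method that proceeds in rounds needs of order $1/\varepsilon$ rounds, hence $B/\varepsilon$ ticks, to reach accuracy $\varepsilon$. The algorithm of this paper needs $O(B+1/\varepsilon)$ ticks (Corollary 5.1), because the weak coupling lets its endpoints run far ahead of each other. The algorithm is given only the two norms. Its optimality persists if the delays fluctuate, the links fail for a while, or the agents work in bursts.

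### 1.2 Main contributions

- We characterize the best accuracy attainable on each schedule by an explicit scalar recursion (Theorem 2.1). The merely convex, one-sided strongly convex and strongly convex cases are treated together.
- We give an accelerated algorithm that attains this accuracy on all schedules (Section 3). It uses at most one proximal step per activation and no information about speeds or delays.
- We prove the lower bound for all deterministic algorithms, with no linear span assumption and no restriction on messages (Section 4).
- We resolve the partially asynchronous case left open in [13], without strong convexity. For $f=0$ with strong convexity on both sides, the factor $B^2\sum_i\|L_i\|^2/(\mu_g\mu_h)$ in the complexity of [13] becomes $B\|L\|/\sqrt{\mu_g\mu_h}$ (Section 5).

### 1.3 Notation and preliminaries

All spaces are Euclidean. A function $q$ is $\mu$-convex if $q-\frac\mu2\|\cdot\|^2$ is convex, and $\operatorname{prox}_{\rho q}(y)$ is the minimizer of $q+\frac1{2\rho}\|\cdot-y\|^2$. We write $q^*$ for the conjugate of $q$ and $|J|$ for the length of an interval $J$. If $q$ is $\mu$-convex and $\sigma\in\partial q(z)$, then

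$$
q(z)-q(p)+\tfrac\mu2\|z-p\|^2\le\langle\sigma,z-p\rangle\qquad\text{for all }p\in\operatorname{dom}q. \tag{2}
$$

## 2 Problem setup

### 2.1 Nodes and couplings

Let $L$ stack the maps $L_i$. We seek a saddle point of

$$
f(x)+\sum_ig_i(x_i)+\langle Lx,u\rangle-\sum_ih_i^*(u_i).
$$

Each block of $z=(x,u)$ is called a *node*. Node $a$ has a variable $z_a$ and a function $\varphi_a$, which are $(x_i,g_i)$ for a primal node and $(u_i,h_i^*)$ for a dual node. Put $\Phi(z)=f(x)+\sum_a\varphi_a(z_a)$ and $Kz=(L^\top u,-Lx)$. The starting point is the origin, and accuracy is measured by the restricted primal-dual gap

$$
\operatorname{Gap}_R(z)=\sup\big\{\Phi(z)-\Phi(p)+\langle Kp,z\rangle\ :\ p\in\operatorname{dom}\Phi,\ \|p\|\le R\big\}.
$$

To record which interactions are strong and which are weak, we fix finite decompositions $f=\sum_ef_e$ and $L=\sum_eL^e$. Each term is called a *coupling*.

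- A *smooth* coupling has the operator $F^e=\nabla f_e$.
- A *bilinear* coupling has the operator $F^ez=((L^e)^\top u,-L^ex)$.

Coupling $e$ involves a set $\mathcal N_e$ of nodes. For $a\in\mathcal N_e$, the block $F^e_a(z)$ depends only on the $z_b$ with $b$ in a nonempty set $\mathcal N_e(a)\subseteq\mathcal N_e$ of *neighbors*. The neighbor relation is symmetric. In a bilinear coupling it joins primal nodes to dual nodes. In a smooth coupling it joins primal nodes, and $a\in\mathcal N_e(a)$.

**Assumption 1.** There are constants $\mu_g,\mu_h\ge0$ and $\ell_e>0$ such that:

1. each $\varphi_a$ is proper, closed and $\mu_a$-convex, where $\mu_a=\mu_g$ at primal nodes and $\mu_a=\mu_h$ at dual nodes;
2. each $f_e$ is convex, and each $F^e$ is $\ell_e$-Lipschitz;
3. $\mu_a\le\ell_e$ for all $a\in\mathcal N_e$.

The last condition is void in the merely convex case. It can always be met by overestimating $\ell_e$ or underestimating the moduli. For fixed neighbor sets and moduli, $\mathcal P(\ell)$ denotes the class of problems, in all dimensions, that satisfy Assumption 1.

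Let $d_a\ge1$ be the number of couplings that involve node $a$. For a smooth coupling, let $d_e=\max_{a\in\mathcal N_e}d_a$. For a bilinear coupling, let $d_e$ be the largest value of $\sqrt{d_ad_b}$ with $a\in\mathcal N_e$ primal and $b\in\mathcal N_e$ dual. Put $d=\max_ed_e$.

The trivial decomposition, with the two couplings $f$ and $L$, has $d\le2$ on every network. With one coupling per link, $d$ is at most the maximum degree.

### 2.2 Schedules and algorithms

Time is divided into ticks $k=1,2,\dots$, which the nodes need not observe. A *schedule* specifies which nodes are active at each tick, together with integers $0\le\tau_b^a(k)<k$. At tick $k$, node $a$ has access to what node $b$ computed up to tick $\tau^a_b(k)$.

Information is not forgotten and may be relayed. Thus $\tau_a^a(k)=k-1$, each $\tau^a_b$ is nondecreasing, and

$$
1\le j\le\tau_b^a(k)\quad\Longrightarrow\quad\tau_c^b(j)\le\tau_c^a(k). \tag{3}
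$$

No bound on delays or idle periods is assumed. A lost message simply fails to increase $\tau^a_b$.

The *past* of an activation $(a,k)$ consists of the activations $(b,j)$ with $j\le\tau^a_b(k)$. In a *deterministic algorithm*, an active node $a$ first evaluates the maps $F^e_a$ at a batch of points. These points may be arbitrary functions of the oracle answers in the past of the activation. The node then makes adaptive calls to $\operatorname{prox}_{\rho\varphi_a}$, with any $\rho>0$.

The number of calls per activation is bounded by an arbitrary constant independent of the dimension. The output at tick $k$ may be any function of all answers obtained so far. The algorithm may depend on the entire schedule, including its future.

### 2.3 The clock of a schedule

Let $c_a(s)=1+\mu_as$, written $c_g$ or $c_h$ according to the type of the node. Given numbers $\kappa_e>0$ with $\kappa_e\ge\mu_a$ for $a\in\mathcal N_e$, define the *slack* of coupling $e$ at $s\ge0$ by

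$$
\delta_e(s)=\begin{cases}\sqrt{c_g(s)c_h(s)}\,/\kappa_e,& e\text{ bilinear},\\[3pt] \sqrt{(s+1/\kappa_e)\,c_g(s)/\kappa_e},& e\text{ smooth},\end{cases}
\qquad\quad\Psi_e(s)=s+\delta_e(s). \tag{4}
$$

Set $\theta_a^0=0$. If $a$ is idle at tick $k$, let $\theta^k_a=\theta_a^{k-1}$. If it is active, let

$$
\theta_a^k=\min\Big\{\Psi_e\big(\theta_b^{\tau_b^a(k)}\big)\ :\ a\in\mathcal N_e,\ b\in\mathcal N_e(a)\Big\}. \tag{5}
$$

The *clock* of the schedule is $\Theta^k=\min_a\theta_a^k$. By induction, each $\theta^k_a$ is nondecreasing in $k$.

Recursion (5) has the form of the lookahead rule of distributed simulation [5], with the lookahead now set by the strength of the coupling. When $f=0$ and $\mu_g=\mu_h=0$, it is a shortest path recursion in which a hop along $e$ has length $1/\kappa_e$.

**Theorem 2.1 (optimality on every schedule).** Let $R,\varepsilon>0$, and run Algorithm 1 below with $\kappa_e=16\,d_e\ell_e$ and $T=R^2/(2\varepsilon)$. For every schedule and every tick $k$ the following hold.

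1. If $\Theta^k\ge T$, then Algorithm 1 has finished by tick $k$, and its output satisfies $\operatorname{Gap}_R\le\varepsilon$ on every problem in $\mathcal P(\ell)$.
2. If $\Theta^k<T$, then the output of any deterministic algorithm at tick $k$ has $\operatorname{Gap}_R>2\varepsilon$ on some problem in $\mathcal P(\ell')$, where $\ell'_e=1536\,d_e\ell_e$.
3. If $\Theta^k<T$ and $\mu_g=\mu_h=0$, then the output of any deterministic algorithm at tick $k$ has $\operatorname{Gap}_R>\varepsilon/(768\,d)$ on some problem in $\mathcal P(\ell)$.

The proof is completed at the end of Section 4. We have not optimized the numerical constants.

## 3 A primal-dual algorithm in virtual time

Each node $a$ builds a piecewise constant path $z_a(s)$ on a common interval $(0,T]$ of *virtual time*. An activation appends one piece, as long as the available information allows. Fast nodes produce many short pieces and slow nodes produce a few long ones, so every node ends with the same total weight $T$.

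Each coupling reads the paths on a grid of its own. Fix $e$ and omit it from the notation. Let

$$
s_0=0,\qquad s_l=\min\{T,\Psi_e(s_{l-1})\}\quad(l\ge1),
$$

and let $n$ be the first index with $s_n=T$. For $1\le l\le n$, the $l$-th *slot* is $I_l=(s_{l-1},s_l]$, and its length is $\lambda_l$. Define the slot averages

$$
v^l_a=\frac1{\lambda_l}\int_{I_l}z_a(s)\,ds\qquad(a\in\mathcal N_e),
$$

with $v^{-1}=v^0=0$ and $\lambda_0=0$.

During slot $l$ the operator $F^e$ should be evaluated at a point $y^l$ that is not yet known. It is replaced by a prediction $\hat y^l$ that uses only $v^1,\dots,v^{l-2}$:

$$
\begin{aligned}
&\text{bilinear:}&&y^l=v^l,&&\hat y^l=v^{l-2};\\
&\text{smooth:}&&y^l=\frac1{s_l}\sum_{j=1}^l\lambda_jv^j,\quad&&\hat y^l=\frac1{s_l}\Big(\sum_{j=1}^{l-2}\lambda_jv^j+(\lambda_{l-1}+\lambda_l)v^{l-2}\Big).
\end{aligned} \tag{6}
$$

The resulting error

$$
E^l=\lambda_l\big(F^e(y^l)-F^e(\hat y^l)\big)
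$$

is repaid two slots later; we set $E^{-1}=E^0=0$. With $\gamma_{a,l}=c_a(s_{l-1})/d_a$, the action of coupling $e$ on node $a$ at $s\in I_l$ is

$$
w_a^e(s)=F_a^e(\hat y^l)+\frac{E_a^{l-2}}{\lambda_l}+\frac{\gamma_{a,l}}{\lambda_l}\big(z_a(s)-v_a^{l-1}\big). \tag{7}
$$

Prediction followed by repayment is the mechanism of reflected and optimistic methods [15, 10]. Evaluating gradients at running averages is a known route to acceleration [8]. Here these devices operate on unrelated grids, one per coupling, and none of the grids has to agree with the activations.

---

**Algorithm 1** (primal-dual splitting in virtual time)

**Initialize:** $\vartheta_a=0$ for every node $a$.

**Whenever** node $a$ is active:

1. For each coupling $e$ involving $a$ and each $b\in\mathcal N_e(a)$, let $l(e,b)$ be the number of slot averages of $b$ for $e$ that are available. Set $\vartheta^+=\min_{e,b}s^e_{l(e,b)+2}$.
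2. If $\vartheta^+>\vartheta_a$, extend $z_a$ to $J=(\vartheta_a,\vartheta^+]$ by the constant $\zeta$ that solves
$$
0\in|J|\,\partial\varphi_a(\zeta)+\sum_{e:\,a\in\mathcal N_e}\int_Jw^e_a(s)\,ds, \tag{8}
$$
and set $\vartheta_a=\vartheta^+$.
3. Send the averages over newly completed slots to the corresponding neighbors.
4. Once $\vartheta_a=T$, the node has finished and outputs $\bar z_a=\frac1T\int_0^Tz_a(s)\,ds$.

---

**Lemma 3.1.** Step 2 requires one batch of coupling evaluations and one proximal step. After tick $k$, every node satisfies $\vartheta_a\ge\min\{T,\theta_a^k\}$.

*Proof.* If a slot $I_l$ of coupling $e$ meets $J$, then $l-2\le l(e,b)$ for all $b\in\mathcal N_e(a)$. The first two terms of (7) therefore involve only available data.

Let $\pi_l=|J\cap I_l|/\lambda_l$ and $\pi_0=0$. If $\pi_l>0$, then $v_a^{l-1}$ equals $\pi_{l-1}\zeta$ plus a known vector. Hence the sum in (8) is $\alpha\zeta+\eta$, with $\eta$ known and

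$$
\alpha=\sum_e\sum_l\gamma_{a,l}\,\pi_l(1-\pi_{l-1}).
$$

The first slot that meets $J$ has $\pi_{l-1}=0$, so $\alpha>0$. Thus

$$
\zeta=\operatorname{prox}_{(|J|/\alpha)\varphi_a}(-\eta/\alpha).
$$

For the second claim we use induction on $k$. Let $a$ be active, and let $\vartheta_b$ and $\theta_b$ be the values of a neighbor at tick $\tau^a_b(k)$. Put $l=l(e,b)$. If $\vartheta_b=T$, then $s_{l+2}=T$. Otherwise $\theta_b\le\vartheta_b<s_{l+1}$, and $s_{l+2}\ge\min\{T,\Psi_e(\theta_b)\}$ because $\Psi_e$ is increasing. Taking the minimum over $e$ and $b$ gives the claim. ∎

The next inequality concerns a single coupling and holds for arbitrary paths. This is why the accuracy of the output does not depend on the schedule.

**Lemma 3.2.** Let Assumption 1 hold and let $\kappa_e\ge16\,d_e\ell_e$. For any piecewise constant paths and any $p$,

$$
\sum_{a\in\mathcal N_e}\int_0^T\Big(\langle w_a^e,z_a-p_a\rangle+\frac{\mu_a}{2d_a}\|z_a-p_a\|^2\Big)ds\ \ge\ T\,G_e-\sum_{a\in\mathcal N_e}\frac{\|p_a\|^2}{2d_a}, \tag{9}
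$$

where $G_e=\langle F^ep,\bar z\rangle$ if $e$ is bilinear and $G_e=f_e(\bar z)-f_e(p)$ if $e$ is smooth.

*Proof.* All vectors are restricted to $\mathcal N_e$. For $1\le l\le n+1$, let

$$
\langle y,y'\rangle_l=\sum_a\gamma_{a,l}\langle y_a,y_a'\rangle,
$$

with norm $\|\cdot\|_l$ and dual norm $\|\cdot\|_{l,*}$. By Lemma A.1,

$$
\|\cdot\|_l\le\|\cdot\|_{l+1}\le\sqrt2\,\|\cdot\|_l. \tag{10}
$$

Set $v^{n+1}=v^{n+2}=p$. Let $X_l=\|v^l-v^{l-1}\|_l$ for $1\le l\le n+1$, and $X_0=X_{n+2}=0$.

On each slot the integrand in (9) is a convex function of $z(s)$. By Jensen's inequality, the left side of (9) is therefore at least $S_1+S_2-S_3$, where

$$
\begin{aligned}
S_1&=\sum_{l=1}^n\lambda_l\langle F^e(y^l),v^l-p\rangle,\\
S_2&=\sum_{l=1}^n\Big(\langle v^l-v^{l-1},v^l-p\rangle_l+\sum_a\frac{\mu_a\lambda_l}{2d_a}\|v_a^l-p_a\|^2\Big),\\
S_3&=\sum_{l=1}^n\langle E^l-E^{l-2},v^l-p\rangle=\sum_{l=1}^n\langle E^l,v^l-v^{l+2}\rangle.
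\end{aligned}
$$

*The sum $S_1$.* If $e$ is bilinear, skew-symmetry gives $\langle F^ev^l,v^l-p\rangle=\langle F^ep,v^l\rangle$, so $S_1=TG_e$. If $e$ is smooth, then

$$
\lambda_l(v^l-p)=\lambda_l(y^l-p)+s_{l-1}(y^l-y^{l-1}),
$$

with $y^0$ arbitrary. Convexity gives

$$
\lambda_l\langle\nabla f_e(y^l),v^l-p\rangle\ge s_l\big(f_e(y^l)-f_e(p)\big)-s_{l-1}\big(f_e(y^{l-1})-f_e(p)\big).
$$

Since $y^n=\bar z$, we obtain $S_1\ge TG_e$.

*The sum $S_2$.* We have $\gamma_{a,l+1}=\gamma_{a,l}+\mu_a\lambda_l/d_a$. The $l$-th term of $S_2$ therefore equals

$$
\tfrac12X_l^2+\tfrac12\|v^l-p\|_{l+1}^2-\tfrac12\|v^{l-1}-p\|_l^2,
$$

and summation yields

$$
S_2=\frac12\sum_{l=1}^{n+1}X_l^2-\sum_a\frac{\|p_a\|^2}{2d_a}.
$$

*The sum $S_3$.* We claim that

$$
\|E^l\|_{l,*}\le\tfrac1{16}(X_l+3X_{l-1}). \tag{11}
$$

Write $\delta$, $c_g$, $c_h$ for the values of $\delta_e$, $c_g$, $c_h$ at $s_{l-1}$. Since $\delta_e$ is nondecreasing, $\lambda_{l-1}\le\delta$ and $\lambda_l\le\delta$.

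If $e$ is bilinear, then $F^e$ has Lipschitz constant at most $d_e\ell_e/\sqrt{c_gc_h}$ from $\|\cdot\|_l$ to $\|\cdot\|_{l,*}$. By (4) and (10),

$$
\|E^l\|_{l,*}\le\frac{d_e\ell_e}{\kappa_e}\|v^l-v^{l-2}\|_l\le\tfrac1{16}(X_l+\sqrt2X_{l-1}).
$$

If $e$ is smooth, the corresponding constant is $d_e\ell_e/c_g$, and

$$
s_l(y^l-\hat y^l)=\lambda_l(v^l-v^{l-1})+(\lambda_l+\lambda_{l-1})(v^{l-1}-v^{l-2}).
$$

Moreover, $\delta\ge1/\kappa_e$ implies

$$
\frac{\lambda_l\,\delta}{s_l}\le\frac{\delta^2}{s_{l-1}+\delta}\le\frac{c_g}{\kappa_e}.
$$

Hence $\|E^l\|_{l,*}\le\frac1{16}(X_l+2\sqrt2X_{l-1})$, which proves (11).

Finally, $\|v^l-v^{l+2}\|_l\le X_{l+1}+X_{l+2}$ by (10). The Cauchy–Schwarz inequality gives

$$
S_3\le\frac1{16}\sum_{l=1}^n(X_l+3X_{l-1})(X_{l+1}+X_{l+2})\le\frac12\sum_{l=1}^{n+1}X_l^2.
$$

Combining the three estimates proves (9). ∎

**Theorem 3.3 (upper bound).** Let Assumption 1 hold and let $\kappa_e\ge16\,d_e\ell_e$ for all $e$. On any schedule, Algorithm 1 has finished by the first tick with $\Theta^k\ge T$. Its output satisfies

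$$
\Phi(\bar z)-\Phi(p)+\langle Kp,\bar z\rangle\le\frac{\|p\|^2}{2T}\qquad\text{for all }p\in\operatorname{dom}\Phi. \tag{12}
$$

*Proof.* The first claim follows from Lemma 3.1. For the second, apply (2) to (8) on each piece of the path of node $a$, and add over the pieces:

$$
\int_0^T\Big(\varphi_a(z_a)-\varphi_a(p_a)+\frac{\mu_a}2\|z_a-p_a\|^2+\sum_{e:\,a\in\mathcal N_e}\langle w_a^e,z_a-p_a\rangle\Big)ds\le0.
$$

Now add over $a$ and use Lemma 3.2 for each coupling. Since node $a$ belongs to exactly $d_a$ couplings,

$$
\sum_a\int_0^T\big(\varphi_a(z_a)-\varphi_a(p_a)\big)ds+T\sum_eG_e\le\tfrac12\|p\|^2.
$$

Jensen's inequality for the $\varphi_a$ gives (12). ∎

If $z^\star$ is a saddle point, the choice $p=z^\star$ in (12) also gives

$$
\mu_g\|\bar x-x^\star\|^2+\mu_h\|\bar u-u^\star\|^2\le\|z^\star\|^2/T.
$$

**Remark 3.4 (cost).** By Lemma A.1, coupling $e$ has at most $1+2\int_0^Tds/\delta_e(s)$ slots. Without strong convexity, this is $O(1+\kappa_eT)$ for a bilinear coupling and $O(1+\sqrt{\kappa_eT})$ for a smooth one. For each slot, a node evaluates $F^e_a$ at most twice and produces one vector for its neighbors. Weak couplings are thus evaluated and communicated rarely, whatever the schedule.

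## 4 A lower bound for each schedule

Throughout this section, the $\kappa_e$ are arbitrary numbers as in Section 2.3, and a schedule and a tick $k$ are fixed. We trace the minimum in (5) backward in time and place a hard problem along the resulting chain. Tridiagonal hard problems and resisting rotations are classical [16, 18]. The new points are the choice of the chain and of its weights, which must accommodate any succession of strong, weak, smooth and bilinear couplings.

**Lemma 4.1 (critical chain).** If $\Theta^k>0$, there are nodes $a_0,\dots,a_N$, couplings $e_1,\dots,e_N$, ticks $0\le j_0<\dots<j_N=k$ and numbers $0=t_0<\dots<t_N=\Theta^k$ such that:

1. $a_{r-1}\in\mathcal N_{e_r}(a_r)$ and $t_r=\Psi_{e_r}(t_{r-1})$ for $r\ge1$;
2. node $a_0$ is not active at any tick up to $j_0$;
3. if $r\ge1$ and $a_r$ is active at a tick $j\le j_r$, then $\tau^{a_r}_{a_{r-1}}(j)\le j_{r-1}$.

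*Proof.* Start from a pair $(a,k)$ with $\theta^k_a=\Theta^k$. Given a pair $(a,j)$ with $\theta_a^j>0$, let $j'\le j$ be the last activation of $a$. Choose $e,b$ attaining the minimum in (5) at $j'$, and move to the pair $(b,\tau^a_b(j'))$.

The tick decreases at each move, so we reach a pair whose value of $\theta$ is zero. Its node has not yet been active. Number the pairs in increasing order of time and put $t_r=\theta_{a_r}^{j_r}$. The third property follows from the monotonicity of $\tau_b^a$. ∎

We now introduce scalar coordinates $\xi_0,\dots,\xi_N$ and assign $\xi_r$ to node $a_r$. A node may receive several coordinates, or none.

**Lemma 4.2 (hard problem).** There is a problem in $\mathcal P(96\kappa)$ in these coordinates such that:

1. each $F^e$ is linear, and its matrix is tridiagonal;
2. the proximal maps act coordinatewise, and for $r\ge1$ they map $\xi_r=0$ to $0$;
3. $\operatorname{dom}\Phi$ is a compact subset of the ball of radius $R$;
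4. $\operatorname{Gap}_R(\xi)\ge R^2/t_N$ whenever $\xi_N=0$.

*Proof.* Write $\mu_r=\mu_{a_r}$ and $c_r=1+\mu_rt_r$. Let $\Delta_r=t_r-t_{r-1}$ for $1\le r\le N$, and $\Delta_0=\Delta_{N+1}=0$. Put

$$
\omega_r=\begin{cases}1,&e_r\text{ bilinear},\\ 1-\Delta_r/(2t_r),&e_r\text{ smooth},\end{cases}
$$

so that $\omega_r\in[\frac12,1]$.

*Weights.* Starting from $q_0=0$ and $q_1>0$, define $q_2,\dots,q_{N+1}$ and $p_0,\dots,p_N$ by

$$
p_r^2=\frac{q_r\Delta_r+q_{r+1}\Delta_{r+1}}{4c_r}\quad(0\le r\le N),\qquad q_{r+1}=\omega_rq_r-\mu_rp_r^2\quad(1\le r\le N). \tag{13}
$$

Eliminating $p_r$ gives

$$
q_{r+1}\Big(1+\frac{\mu_r\Delta_{r+1}}{4c_r}\Big)=q_r\Big(\omega_r-\frac{\mu_r\Delta_r}{4c_r}\Big).
$$

As $\mu_r\Delta_r\le c_r$, all of $q_1,\dots,q_{N+1}$ are positive, and we may take $p_r>0$. We scale $q_1$ so that $\|p\|=R$.

Since $\omega_rt_r-t_{r-1}\ge\Delta_r/2$, (13) yields

$$
t_rq_{r+1}-t_{r-1}q_r\ge\tfrac12q_r\Delta_r-\mu_rt_rp_r^2.
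$$

Sum over $1\le r\le N$, and use $t_0=0$ and $\sum_rc_rp_r^2=\frac12\sum_rq_r\Delta_r$. This gives

$$
t_Nq_{N+1}\ge\sum_{r=0}^N(c_r-\mu_rt_r)p_r^2=R^2. \tag{14}
$$

*Couplings.* Each index $r\ge1$ contributes one term to coupling $e_r$. If $e_r$ is bilinear, the term is the skew matrix with entry $q_r/(p_{r-1}p_r)$ in position $(r-1,r)$ and its negative in position $(r,r-1)$. If $e_r$ is smooth, the term is the convex quadratic

$$
\frac{t_rq_r}{\Delta_r}\Big(\frac{\xi_{r-1}}{p_{r-1}}-\omega_r\frac{\xi_r}{p_r}\Big)^2.
$$

These terms respect the neighbor sets. Let $M_r$ be the skew matrix in the first case and the Hessian in the second. In both cases,

$$
p_{r-1}(M_rp)_{r-1}=q_r,\qquad p_r(M_rp)_r=-\omega_rq_r. \tag{15}
$$

To bound $M_r$, put $\kappa=\kappa_{e_r}$. By (13),

$$
p_{r-1}^2\ge\frac{q_r\Delta_r}{4c_{r-1}},\qquad p_r^2\ge\frac{q_r\Delta_r}{4c_r}.
$$

By Lemma A.1, $c_r\le2c_{a_r}(t_{r-1})$ and $t_r\le2(t_{r-1}+1/\kappa)$. Since $\Delta_r=\delta_{e_r}(t_{r-1})$, definition (4) gives

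$$
\|M_r\|\le\frac{4\sqrt{c_{r-1}c_r}}{\Delta_r}\le4\sqrt2\,\kappa\quad\text{(bilinear)},\qquad
\|M_r\|\le\frac{8t_r(c_{r-1}+c_r)}{\Delta_r^2}\le48\,\kappa\quad\text{(smooth)}.
$$

The matrices $M_r$ with $r$ of the same parity act on disjoint coordinates. Hence $F^e=\sum_{r:\,e_r=e}M_r$ has norm at most $96\kappa_e$.

*Private functions.* Let $\varphi_a$ be the sum, over the coordinates of $a$, of $\frac{\mu_r}2\xi_r^2$ and the indicator of $[0,p_r]$. Add to $\varphi_{a_0}$ a linear term $-\beta\xi_0$, with $\beta$ chosen below. The first three properties are then clear.

On the box $\prod_r[0,p_r]$, the function $\Phi$ coincides with a convex quadratic $Q$. Let $\sigma=\nabla Q(p)+Kp$, and choose $\beta$ so that $\sigma_0=0$. By (13) and (15),

$$
p_r\sigma_r=q_{r+1}-\omega_rq_r+\mu_rp_r^2=0\quad(1\le r<N),\qquad p_N\sigma_N=-q_{N+1}.
$$

Outside the box the gap is infinite. For $\xi$ in the box with $\xi_N=0$, convexity and $\langle Kp,p\rangle=0$ give

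$$
\Phi(\xi)-\Phi(p)+\langle Kp,\xi\rangle\ge\langle\sigma,\xi-p\rangle=q_{N+1}.
$$

The last property now follows from (14). ∎

**Theorem 4.3 (lower bound).** For every schedule, every tick $k$ and every deterministic algorithm, there is a problem in $\mathcal P(96\kappa)$ on which the output at tick $k$ satisfies

$$
\operatorname{Gap}_R\ge R^2/\Theta^k.
$$

This problem has a compact domain contained in the ball of radius $R$. In particular, it has a saddle point in that ball, and $\operatorname{Gap}_R$ is its full primal-dual gap.

*Proof.* If $\Theta^k=0$, some node has never been active, and the output does not depend on its function. Take that function to be the indicator of a point in the ball different from the output block, and the other private functions to be indicators of the origin. The gap is then infinite. Assume from now on that $\Theta^k>0$.

Give every node the space $\mathbb R^D$, with $D$ large. For orthonormal vectors $o_0,\dots,o_N$, embed the problem of Lemma 4.2 through $\xi_r=\langle o_r,z_{a_r}\rangle$. Set $\varphi_a=+\infty$ outside the span of the vectors assigned to $a$. The constants of the problem are unchanged. Each oracle answer at node $a$ is a combination of the vectors assigned to $a$, with coefficients determined by the coordinates $\xi_r$ of the query. It suffices to choose the $o_r$ so that the output has $\xi_N=0$.

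Call an activation $(a,j)$ *$r$-revealing* if $a=a_{r'}$ and $j>j_{r'}$ for some $r'\ge r$. Call it *$r$-blind* if its past contains no $r$-revealing activation. We use three facts.

- **(a)** An $r$-blind activation is $r'$-blind for all $r'\ge r$. By (3), the activations in its past are $r$-blind and not $r$-revealing.
- **(b)** Every activation at a tick $j\le j_r$ is $r$-blind and not $r$-revealing, because the ticks $j_0,\dots,j_N$ increase.
- **(c)** If $a_r$ is active at a tick $j\le j_r$, then $r\ge1$ and this activation is $(r-1)$-blind. This follows from (b) and Lemma 4.1.

Consider a *censored* run, in which the oracles are modified as follows for every $r$. At an $r$-blind activation, coordinate $\xi_r$ of each coupling query is replaced by zero. At an activation $(a_r,j)$ with $j\le j_r$, the component along $o_r$ is deleted from every answer.

At an activation that is $r$-blind and not $r$-revealing, the censored oracles do not involve $o_r,\dots,o_N$. For the proximal maps this uses the fact that they act coordinatewise. By (a) and (b), the vectors $o_0,\dots,o_{r-1}$ therefore determine all coupling queries made at $r$-blind activations, as well as the entire run up to tick $j_r$.

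We can thus choose $o_0,o_1,\dots,o_N$ in turn. Take $o_r$ to be a unit vector orthogonal to:

- the vectors $o_0,\dots,o_{r-1}$;
- all blocks of the coupling queries made at $r$-blind activations up to tick $k$;
- all proximal queries made up to tick $j_r$;
- if $r=N$, all blocks of the output.

The number of these conditions is bounded independently of $D$, so the choice is possible for large $D$.

With this choice, censoring has no effect. The censored query coordinates already vanish. At an activation $(a_r,j)$ with $j\le j_r$, facts (c) and (a) show that all coordinates of index at least $r-1$ vanish in each coupling query. By tridiagonality, coordinate $r$ of the answer vanishes. Each proximal query at that activation has $\xi_r=0$, and so does its answer.

The censored run is therefore the true run, and its output has $\xi_N=0$. Lemma 4.2 completes the proof. ∎

*Proof of Theorem 2.1.* The first part is Theorem 3.3, and the second is Theorem 4.3.

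For the third, let $C=1536\,d$ and $\kappa_e'=\kappa_e/C$, so that $96\kappa_e'\le\ell_e$. When $\mu_g=\mu_h=0$, the maps (4) associated with $\kappa'$ satisfy $\Psi_e'(Cs)=C\Psi_e(s)$. The corresponding clock is thus $C\Theta^k<CT$. Theorem 4.3 gives a gap larger than $R^2/(CT)=\varepsilon/(768\,d)$. ∎

## 5 The cases of partial and total asynchrony

By Theorem 2.1, the analysis of any particular protocol reduces to an estimate of its clock. We first treat partial asynchrony, with a separate bound for each coupling. These bounds are not given to the algorithm.

**Assumption 2.** For each coupling $e$ there is an integer $B_e\ge1$ such that every $a\in\mathcal N_e$ is active at least once in any $B_e$ consecutive ticks, and $\tau^a_b(k)\ge k-B_e$ for all $b\in\mathcal N_e(a)$.

Let $\kappa_e$ and $T$ be as in Theorem 2.1, and put

$$
B=\max_eB_e,\qquad\Lambda_L=\max_{e\text{ bilinear}}B_e\kappa_e,\qquad\Lambda_f=\max_{e\text{ smooth}}B_e^2\kappa_e,
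$$

where an empty maximum is zero.

**Corollary 5.1 (partial asynchrony).** Under Assumptions 1 and 2, Algorithm 1 has returned a point with $\operatorname{Gap}_R\le\varepsilon$ at every tick $k\ge2B+k_L+k_f$, where $k_L$ and $k_f$ are as follows and $\mu=\sqrt{\mu_g\mu_h}$.

| Case | $k_L$ | $k_f$ |
|---|---|---|
| convex | $4\Lambda_LT$ | $8\sqrt{\Lambda_fT}$ |
| $\mu_g>0$ | $8\Lambda_L\sqrt{T/\mu_g}$ | $8\sqrt{\Lambda_f/\mu_g}\,\operatorname{arsinh}\sqrt{\mu_gT}$ |
| $\mu_g,\mu_h>0$ | $4(\Lambda_L/\mu)\log(1+\mu T)$ | $8\sqrt{\Lambda_f/\mu_g}\,\operatorname{arsinh}\sqrt{\mu_gT}$ |

*Proof.* Let

$$
W(t)=4\int_0^t\max_e\frac{B_e}{\delta_e(s)}\,ds.
$$

We show by induction that $W(\Theta^k)\ge k-2B$. This is trivial for $k\le2B$.

For $k>2B$, take a node attaining $\Theta^k$, and let $e$ attain the minimum in (5) at its last activation. Assumption 2 gives $\Theta^k\ge\Psi_e(t)$ with $t=\Theta^{k-2B_e}$. By Lemma A.1, $\delta_e\le2\delta_e(t)$ on $[t,\Psi_e(t)]$. Hence $W(\Theta^k)\ge W(t)+2B_e\ge k-2B$.

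It follows that $\Theta^k\ge T$ once $k\ge2B+W(T)$. Moreover,

$$
W(T)\le4\Lambda_L\int_0^T\frac{ds}{\sqrt{c_g(s)c_h(s)}}+4\sqrt{\Lambda_f}\int_0^T\frac{ds}{\sqrt{s\,c_g(s)}}.
$$

The second integral can be evaluated explicitly. In the first, bound $\sqrt{c_g(s)c_h(s)}$ from below by $1$, by $\sqrt{\mu_gs}$, or by $1+\mu s$. ∎

For the trivial decomposition and a $\beta$-Lipschitz gradient, the convex bound reads

$$
O\Big(B\Big(1+\frac{\|L\|R^2}{\varepsilon}+\sqrt{\frac{\beta R^2}{\varepsilon}}\Big)\Big),
$$

which is $B$ times the optimal synchronous complexity [6]. For finer decompositions, each delay is multiplied only by the strength of its own coupling. In the example of Section 1.1 we have $\Lambda_L=16\sqrt2$ for every $B$.

**Corollary 5.2 (total asynchrony).** Suppose that every node is active infinitely often, and that $\tau_b^a(k)\to\infty$ for all neighbors $a,b$. Then Algorithm 1 reaches any prescribed accuracy in finite time. If either condition fails, the worst-case gap over $\mathcal P(96\kappa)$ of every deterministic algorithm stays bounded away from zero.

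*Proof.* Under the two conditions, for each $k$ there is $k'$ with

$$
\Theta^{k'}\ge\min_e\Psi_e(\Theta^k)\ge\Theta^k+\min_e1/\kappa_e.
$$

Thus $\Theta^k\to\infty$, and Theorem 3.3 applies. If a condition fails, some $\theta_a^k$ is bounded, and Theorem 4.3 applies. ∎

The lower bound also shows when asynchrony cannot help. Let $N^k$ be the number of rounds that all nodes complete by tick $k$ if each waits for all of its neighbors. This is the clock (5) with $\Psi_e(s)=s+1$.

**Corollary 5.3 (a single coupling).** Let $f=0$ and $\mu_g=\mu_h=0$, and suppose that only the neighbor sets and the bound $\|L\|\le\ell$ are known. On every network and every schedule with $N^k\ge1$, the smallest worst-case gap of a deterministic algorithm at tick $k$ lies between

$$
\frac{\ell R^2}{96\,N^k}\qquad\text{and}\qquad\frac{8\,\ell R^2}{N^k}.
$$

*Proof.* Here $d=1$ and $\Theta^k=N^k/\kappa$. Apply Theorem 4.3 with $\kappa=\ell/96$, and Theorem 3.3 with $\kappa=16\ell$ and $T=\Theta^k$. ∎

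In this class, the Chambolle–Pock method [4] under a synchronizer is therefore optimal up to a constant on every schedule. A worst-case gain over synchronization has to come from finer information about the problem, such as the relative strengths of the couplings.

## 6 Conclusions

The accuracy attainable for (1) on an asynchronous schedule is governed by the clock (5). One fully split algorithm attains it on all schedules, with no delay bounds, no probabilistic assumptions and no need for strong convexity.

The upper and lower bounds differ by a factor of order $d$ in the coupling constants. This factor is large when a dense network is described link by link, and we do not know whether an algorithm with comparable work per activation can avoid it without knowing the schedule. Our lower bound does not cover randomized queries. Couplings weaker than the strong convexity moduli are handled only by overestimating their constants, and a sharper clock should exist for them.

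## Appendix A. An elementary lemma

**Lemma A.1.** Suppose that $\kappa_e\ge\mu_a$ for all $a\in\mathcal N_e$. Then $\delta_e$ is nondecreasing, and for all $s\ge0$ and $a\in\mathcal N_e$,

$$
\frac1{\kappa_e}\le\delta_e(s)\le s+\frac1{\kappa_e},\qquad c_a(\Psi_e(s))\le2c_a(s),\qquad\delta_e(\Psi_e(s))\le2\delta_e(s).
$$

*Proof.* Monotonicity is clear from (4). We have $1/\kappa_e\le c_a(s)/\kappa_e\le s+1/\kappa_e$, which gives the two bounds on $\delta_e$. Consequently $\Psi_e(s)+1/\kappa_e\le2(s+1/\kappa_e)$ and

$$
c_a(\Psi_e(s))\le1+2\mu_as+\mu_a/\kappa_e\le2c_a(s).
$$

Substituting these two estimates into (4) gives the last inequality. ∎
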